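\documentclass[a4paper,10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\PN}{\mathrm{P}\N}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Pitts}{\mathcal{F}^*}
\newcommand{\RI}{\Rightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cons}{\textnormal{:}}
\newcommand{\defn}{\textbf}

\title{Deciding Arithmetical Sets in the Subtopos of Pitts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
Hyland's effective topos $\Eff$ \cite{hyl82} is the topos built on Kleene's number realizability.
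Its subtoposes correspond to local operators, and a local operator can be read as an oracle: a non-recursive set of numbers may become decidable, or \emph{effective}, in the subtopos.
This note concerns the operator generated by the collection $\Pitts$ of cofinite subsets of $\N$, which was found by Pitts \cite[Example 5.8]{pitts81}.
Read as an oracle, all it does is return a number that is large enough.

The concluding theorem of Lee's thesis \cite[\S3.6.3]{lee11} states that every arithmetical set is effective in $\Pitts$.
Our aim is to simplify its proof.
The earlier work is as follows.
\begin{itemize}
\item Lee describes local operators by well-founded trees called sights.
He then builds a suitable sight from an auxiliary system of finite trees, grown one leaf at a time.
\item Lee and van Oosten \cite[Theorem 5.18]{lvo13} give the shortest earlier proof known to us.
They show that the effective sets are closed under complement and projection.
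Projection requires a separate construction \cite[Lemma 5.17]{lvo13}, which merges a list of realizers of arbitrary length into a single realizer.
\item Van Oosten \cite[Theorem 2.2]{jvo14} shows that the sets effective in $\Pitts$ are exactly the hyperarithmetical ones, using the same merging lemma and the Suslin--Kleene theorem.
Kihara \cite{kih23} studies the operator through games, and Kihara and Ng \cite{kn26} extend van Oosten's result to all non-principal $\Delta^1_1$ filters.
\end{itemize}

The point of our proof is that nothing has to be merged.
We put bounds on the quantifiers, starting from the outermost one, until the whole formula is recursive.
Each bound is then removed by one application of a fixed realizer.
For example, writing $[\cdots]$ for the truth value, a set $\{n \mid \forall x \exists y\, R(n,x,y)\}$ with $R$ recursive is decided by
$$n \;\mapsto\; \ell\Bigl(\lambda s .\, \ell\bigl(\lambda t .\, \eta\, [\forall x{<}s\ \exists y{<}t\ R(n,x,y)]\bigr)\Bigr),$$
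where $\eta$ and $\ell$ are read off from the definition of the operator.
The argument involves no trees, no lists of realizers and no use of the recursion theorem.
It does not even use that a local operator is monotone or preserves meets.

The ingredients have precedents.
Replacing a quantifier by a search up to a large bound is an idea common to \cite{lee11} and \cite{lvo13}.
That arithmetical sets are iterated limits of recursive functions goes back to Shoenfield's limit lemma \cite{sho59} and its iteration \cite{sch74}; we verify directly the form we need.
Our contribution is to arrange the argument so that passage to a limit is the only operation ever performed on realizers.

Section \ref{sec:defs} states the definitions, and Section \ref{sec:arith} contains the whole proof.
Section \ref{sec:hyp} is a supplement.
It shows that the same two realizers decide every hyperarithmetical set, with neither the merging lemma nor the Suslin--Kleene theorem.

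\subsection*{Prerequisites}
The proofs need only basic recursion theory.
Topos theory serves to interpret the statements.

\section*{Preliminaries}
\paragraph{Recursion theory}
\begin{itemize}
\item We write $e(x)$ for the result of applying the $e$-th partial recursive function to $x$.
An assertion $e(x) \in p$ includes the claim that $e(x)$ is defined.
\item For partial recursive $f$, the expression $\lambda t . f(\vec n,t)$ denotes an index of $t \mapsto f(\vec n,t)$, computed from $\vec n$ by the S-m-n theorem.
\item A set $D \subseteq \N$ is \defn{arithmetical} if there are a recursive relation $R$ and quantifiers $Q_1,\ldots,Q_k \in \{\forall,\exists\}$ such that
$$D = \{n \mid Q_1 x_1 \cdots Q_k x_k\, R(n,x_1,\ldots,x_k)\}.$$
\end{itemize}

\paragraph{Sets of numbers}
\begin{itemize}
\item `Almost all' means `all but finitely many'.
\item Truth values are $1$ (true) and $0$ (false), and $\chi_D(n)$ is the truth value of $n \in D$.
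\item For $p,q \in \PN$, let $p \RI q = \{e \mid e(x) \in q \text{ for all } x \in p\}$.
\item For $h,h' : \PN \to \PN$, we write $h \leq h'$ if $\bigcap_{p} (h(p) \RI h'(p))$ is non-empty.
\end{itemize}

\section{The operator of Pitts and its effective sets}\label{sec:defs}
We use the usual description of local operators on $\Eff$; see \cite[\S16]{hyl82} or \cite[\S1]{jvo14}.

\begin{definition}
A function $j: \PN \to \PN$ is \defn{monotone} if there is a number
$$\beta \in \bigcap_{p,q} \bigl((p \RI q) \RI (j(p) \RI j(q))\bigr).$$
It is a \defn{local operator} if in addition there are numbers
$$\eta \in \bigcap_p \bigl(p \RI j(p)\bigr) \qquad\text{and}\qquad \mu \in \bigcap_p \bigl(j(j(p)) \RI j(p)\bigr).$$
\end{definition}

Above each monotone function there is a least local operator \cite[Theorem 1.3]{jvo14}, a fact due to Hyland and Pitts.
We need it only in order to name operators.

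\begin{definition}
Consider the monotone function
$$G(p) = \bigcup_{A \in \Pitts} (A \RI p) = \{e \mid e(t) \in p \text{ for almost all } t\}.$$
The \defn{operator of Pitts} is the least local operator $J$ with $G \leq J$.\footnote{This is the operator $\mathrm{lo}_{\Pitts}$ of \cite{lee11}. There the generating function is $p \mapsto \{\la m,e \ra \mid m \in \N,\ e \in G(p)\}$, which is isomorphic to $G$ by adding and deleting the first component.}
\end{definition}

\begin{definition}\label{def:effective}
Let $j$ be a local operator.
A function $v: \N^r \to \N$ is \defn{effective in $j$} if there is a total recursive function $f$, called a \defn{witness}, such that
$$f(\vec n) \in j(\{v(\vec n)\}) \quad\text{for all } \vec n \in \N^r.$$
A set $D \subseteq \N$ is \defn{effective in $j$} if $\chi_D$ is.
`Effective in $\Pitts$' means effective in $J$.
\end{definition}

\begin{remark}
For sets, this is condition (iv) in the definition of \cite[\S3.4.3]{lee11}, which is the condition verified in the proof of the theorem there.
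It says that the subobject $D \vee \neg D$ of the natural numbers object is $j$-dense, that is, that $D$ becomes decidable in the subtopos of $j$.
\end{remark}

\section{The operator decides the arithmetical sets}\label{sec:arith}
From now on, $j$ is any local operator with $G \leq j$, for instance $J$.
`Effective' means effective in $j$.

\subsection{Limits}
\begin{notation}
Take $\gamma \in \bigcap_p (G(p) \RI j(p))$, and let $\ell$ be an index of $e \mapsto \mu(\gamma(e))$.
Since $\gamma$ maps $G(j(p))$ into $j(j(p))$, and $\mu$ maps the latter into $j(p)$, we have for all $e$ and $p$:
\begin{equation}\label{eq:ell}
\text{if $e(t) \in j(p)$ for almost all $t$, then $\ell(e) \in j(p)$.}
\end{equation}
\end{notation}

\begin{lemma}\label{lem:limit}
Let $w: \N^{r+1} \to \N$ be effective, and let $v: \N^r \to \N$.
Suppose that for each $\vec n$ we have $w(\vec n,t) = v(\vec n)$ for almost all $t$.
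Then $v$ is effective.
\end{lemma}

\begin{proof}
Let $f$ be a witness for $w$.
For each $\vec n$, we have $f(\vec n,t) \in j(\{v(\vec n)\})$ for almost all $t$.
By \eqref{eq:ell}, the function $\vec n \mapsto \ell(\lambda t . f(\vec n,t))$ is total and is a witness for $v$.
\end{proof}

\subsection{Bounding the quantifiers}
\begin{theorem}[Lee]\label{thm:main}
Every arithmetical set $D$ is effective in $j$, and in particular in $\Pitts$.
\end{theorem}

\begin{proof}
Write $D = \{n \mid Q_1 x_1 \cdots Q_k x_k\, R(n,\vec x)\}$ with $R$ recursive.
For $0 \leq i \leq k$, let $v_i(n,s_1,\ldots,s_i)$ be the truth value of
$$(Q_1 x_1{<}s_1) \cdots (Q_i x_i{<}s_i)\ Q_{i+1} x_{i+1} \cdots Q_k x_k\ R(n,\vec x).$$
Then $v_0 = \chi_D$.
The function $v_k$ is recursive, so it is effective with witness $\eta \circ v_k$.
By $k$ applications of Lemma \ref{lem:limit}, it suffices to show, for fixed $i < k$ and $n,s_1,\ldots,s_i$, that
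\begin{equation}\label{eq:stable}
v_{i+1}(n,s_1,\ldots,s_i,t) = v_i(n,s_1,\ldots,s_i) \quad\text{for almost all $t$.}
\end{equation}

Let $\psi$ be the formula $Q_{i+2} x_{i+2} \cdots Q_k x_k\, R(n,\vec x)$.
For given $x_1,\ldots,x_i$, the statements $(Q_{i+1} x_{i+1}{<}t)\, \psi$ and $Q_{i+1} x_{i+1}\, \psi$ agree for almost all $t$.
Indeed, they agree once $t$ exceeds an example (if $Q_{i+1}$ is $\exists$) or a counterexample (if $Q_{i+1}$ is $\forall$), and they always agree if there is none.
Only finitely many tuples $(x_1,\ldots,x_i)$ satisfy $x_1 < s_1, \ldots, x_i < s_i$.
So for almost all $t$ the two statements agree on all these tuples at once, which gives \eqref{eq:stable}.
\end{proof}

\begin{remark}
Let us compare this with the proof in \cite{lvo13}.
There one starts from a witness for a relation $A(n,x)$ and has to decide $\exists x{<}t\, A(n,x)$.
The $t$ truth values involved are available only through elements of $j(\{0\})$ and $j(\{1\})$, so their disjunction must be computed under $j$, uniformly in $t$.
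This is the task of the merging lemma.
In the proof above, all finite disjunctions and conjunctions are computed inside the ordinary recursive function $v_k$, before $j$ enters.
\end{remark}

\subsection{Comparison with the Turing degree subtoposes}
The theorem has a second formulation, which is the one announced in the introduction of \cite{lee11}.
The Turing degree subtopos of $D \subseteq \N$ is given by the least local operator $k_D$ above the monotone function
$$H_D(p) = \{\la n,e \ra \mid e(\chi_D(n)) \in p\}.$$

\begin{corollary}
If $D$ is arithmetical, then $k_D \leq J$.
That is, the subtopos of Pitts is contained in the Turing degree subtopos of $D$.
\end{corollary}

\begin{proof}
Take $j = J$, and let $f$ be a witness for $\chi_D$.
If $\la n,e \ra \in H_D(p)$, then $e \in (\{\chi_D(n)\} \RI p)$, so $\beta(e)(f(n)) \in J(p)$.
Thus $H_D \leq J$, and hence $k_D \leq J$.
\end{proof}

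\section{The operator decides the hyperarithmetical sets}\label{sec:hyp}
Theorem \ref{thm:main} is now proved, and does not depend on what follows.
Here we obtain van Oosten's stronger statement from $\eta$ and \eqref{eq:ell} alone, by letting the number of bounds vary.
The device of cutting a tree down to a finitely branching one is borrowed from the theory of moduli of computation; see \cite{sol78} and, for this use of trees, \cite{ghpt}.

\begin{definition}
A \defn{tree} is a set of finite sequences of numbers that is closed under initial segments.
We write $s \cons t$ for the sequence $s$ with the number $t$ appended.
A tree \defn{survives} the sequence $(s_1,\ldots,s_m)$ if it contains some $(x_1,\ldots,x_m)$ with $x_h \leq s_h$ for all $h$.
\end{definition}

A set is \defn{hyperarithmetical} if both it and its complement are $\Sigma^1_1$.
We use Kleene's normal form \cite[Chapter 16]{rog67}: for each $\Sigma^1_1$ set $A$ there are trees $T_n$, recursive uniformly in $n$, such that $n \in A$ if and only if $T_n$ has an infinite branch.

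\begin{theorem}[van Oosten]\label{thm:hyp}
Every hyperarithmetical set $D$ is effective in $j$.
\end{theorem}

\begin{proof}
Choose uniformly recursive trees $T^0_n, T^1_n$ such that $T^i_n$ has an infinite branch if and only if $\chi_D(n) = i$.
Whether $T^i_n$ survives $s$ is decided by a finite search.
So the recursion theorem gives a partial recursive $F$ with
$$F(n,s) \simeq
\begin{cases}
\eta(1) & \text{if $T^0_n$ does not survive $s$,} \\
\eta(0) & \text{if $T^0_n$ survives $s$ and $T^1_n$ does not,} \\
\ell(\lambda t . F(n,s \cons t)) & \text{if both survive $s$.}
\end{cases}$$
Fix $n$, put $i = \chi_D(n)$, and let $(b_1,b_2,\ldots)$ be a branch of $T^i_n$.
Call a sequence $s = (s_1,\ldots,s_m)$ \emph{bad} if $s_h \geq b_h$ for all $h \leq m$, and $F(n,s)$ is undefined or lies outside $j(\{i\})$.
We show that the empty sequence is not bad; then $n \mapsto F(n,())$ is a witness for $\chi_D$.

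Let $s$ be bad.
The tree $T^i_n$ survives $s$, because it contains $(b_1,\ldots,b_m)$.
So does $T^{1-i}_n$, since otherwise $F(n,s) = \eta(i) \in j(\{i\})$.
Hence the third clause applies.
By \eqref{eq:ell}, the assertion $F(n,s \cons t) \in j(\{i\})$ fails for infinitely many $t$, and so for some $t \geq b_{m+1}$.
For this $t$, the sequence $s \cons t$ is bad.

If the empty sequence were bad, we would thus obtain an infinite sequence $(s_1,s_2,\ldots)$ such that $T^{1-i}_n$ survives all its initial segments.
The nodes of $T^{1-i}_n$ bounded termwise by this sequence would form an infinite, finitely branching tree.
By K\"onig's lemma $T^{1-i}_n$ would have an infinite branch, contrary to $\chi_D(n) = i$.
\end{proof}

\begin{remark}
For $j = J$, Theorem \ref{thm:hyp} is best possible: every set effective in $J$ is hyperarithmetical \cite[Theorem 2.2]{jvo14}.
\end{remark}

\end{document}
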